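\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}:}
\newcommand{\done}{\hfill$\blacksquare$}

\title{Recursive estimation in a Riemannian manifold:\\
a short proof of fast convergence and asymptotic efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Zhou and Said describes the Riemannian stochastic gradient method, with step sizes $a/n$, as a statistical estimator. Its mean-square error is $O(n^{-1})$ without convexity of the cost, it is asymptotically normal, and it is asymptotically efficient for the Fisher information metric. This note gives a short proof of the whole theorem, under the original assumptions. The only geometric tool is a first-order Taylor inequality. Applied to an exponential of the cost, this inequality gives the rates of convergence. Applied to the coordinate functions, it gives a telescoping sum, which shows that the estimation error is, to leading order, a weighted sum of independent vectors. No curvature comparison, product of transition matrices, or martingale central limit theorem is needed.
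\end{abstract}

\section{Introduction}
The convergence of stochastic gradient descent in a Riemannian manifold was established by Bonnabel~\cite{bonnabel}. Rates for geodesically convex costs are due to Zhang and Sra~\cite{sra}, and the averaged method was analysed by Tripuraneni et al.~\cite{flamm}. Zhou and Said~\cite{zs} considered the method without averaging, as a way of estimating a statistical parameter. They obtained its rates of convergence, its limit distribution, and a Riemannian form of the efficiency of the natural gradient~\cite{amari98}.

The proofs in~\cite{zs} rest on four geometric lemmas, among them a curvature comparison inequality and an expansion of geodesics through Christoffel symbols. The linearised algorithm is then solved by products of matrices, the conditions of the martingale central limit theorem are checked, and the covariance is identified through a matrix integral. One could instead work in a chart and quote a Euclidean theorem, such as Fabian's~\cite{fabian}. This moves the work into the quoted theorem (see~\cite{renlund} for a detailed proof in dimension one), and leaves the mean-square rate to be proved. The recent analysis in~\cite{chl} controls the geometric errors by second moments, as is done below. However, it concerns averaging with steps $n^{-q}$, $q<1$, and its hypotheses include H\"older conditions and a mean-square rate.

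The aim of this note is to prove all five propositions of~\cite{zs} directly. The setting is recalled in Section~\ref{sec:problem} and the statements in Section~\ref{sec:results}. The proofs, in Section~\ref{sec:proofs}, apply one Taylor inequality to three choices of a function $f$.
\begin{itemize}
\item The divergence $f=D$ gives consistency (Proposition~\ref{p:as}). This is the standard argument of~\cite{rs,bonnabel}.
\item The function $f=\varepsilon(e^{D/\varepsilon}-1)$ gives both rates (Propositions~\ref{p:l2} and~\ref{p:rate}). For small $\varepsilon$, it contracts on the whole region visited by the algorithm, at nearly the rate set by the Hessian at the true parameter. No localisation is therefore required.
\item The coordinate functions give normality and efficiency (Propositions~\ref{p:clt} and~\ref{p:eff}). After multiplication by a power of $n$, the recursion for each coordinate telescopes.
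\end{itemize}

The last two steps have Euclidean ancestors. Lyapunov functions of the form $D^pe^{\phi(D)}$ were used by Gadat and Panloup~\cite{gp}, for steps $n^{-q}$ with $q<1$. The adjustment made here is the scale $\varepsilon$, which preserves the exact threshold on $a$ for steps $a/n$. Power weights and diagonalisation are classical~\cite{chung,sacks,fabian}, and Robbins--Monro processes were approximated by weighted sums of their noise by Kersting~\cite{kersting} and Ruppert~\cite{ruppert}. No result of these papers, or of~\cite{zs}, is assumed. Apart from elementary integration and weak convergence, the proofs use two theorems of probability~\cite{shiryaev}: a non-negative supermartingale has an almost-sure finite limit, and pointwise convergence of characteristic functions to a characteristic function implies convergence in distribution.

\section{Problem statement}\label{sec:problem}
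The parameter space $\Theta$ is an $m$-dimensional $C^r$ Riemannian manifold, $r>3$, with metric $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$ and distance $d$. It indexes a family of distributions $P_\theta$ on a measurable space. The observations $x_1,x_2,\ldots$ are independent, with common distribution $P_{\theta^*}$. From a given $\theta_0$, the estimates of $\theta^*$ are defined by
\begin{equation}\label{algo}
\theta_n=\Exp_{\theta_{n-1}}\big(\gamma_n\,u(\theta_{n-1},x_n)\big),\qquad n\geq1,
\end{equation}
where $\gamma_n>0$, $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$. The tangent vector $u(\theta,x)$ is continuous in $\theta$, measurable in $x$, and satisfies
\begin{equation}\label{mean}
E_{\theta^*}u(\theta,x)=-\nabla D(\theta).
\end{equation}
Here $D$ is a divergence function; in particular $D\geq0$ and $D(\theta^*)=0$. The main example is the Kullback--Leibler divergence, together with the score,
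\begin{equation}\label{kl}
D(\theta)=-E_{\theta^*}\ell(\theta),\qquad u(\theta,x)=\nabla\ell(\theta),
\qquad\text{where }\ \ell(\theta)=\log\frac{dP_\theta}{dP_{\theta^*}}(x).
\end{equation}
The problem is to find the size and the limit distribution of the error made by $\theta_n$.

\section{Main results}\label{sec:results}
As in~\cite{zs}, fix a compact convex neighbourhood $\Theta^*$ of $\theta^*$, covered by normal coordinates $z=(z^1,\ldots,z^m)$ centred at $\theta^*$. Thus $|z(\theta)|=d(\theta,\theta^*)$, where $|\cdot|$ is the Euclidean norm. The assumptions on this neighbourhood are the following.
\begin{itemize}
\item[\textbf{(d1)}] $\nabla D$ is Lipschitz on $\Theta^*$, and $\theta^*$ is its only zero in $\Theta^*$.
\item[\textbf{(d2)}] $D$ is twice differentiable at $\theta^*$, and its Hessian matrix $H$ there, in the coordinates $z$, has smallest eigenvalue $\lambda>0$.
\item[\textbf{(u1)}] $E_{\theta^*}\|u(\theta,x)\|^2$ is bounded on $\Theta^*$.
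\item[\textbf{(u2)}] $E_{\theta^*}\|u(\theta,x)\|^4$ is bounded on $\Theta^*$.
\end{itemize}
The estimates are called \emph{stable} if, almost surely, they never leave $\Theta^*$. Write $U(\theta,x)\in\mathbb{R}^m$ for the components of $u(\theta,x)$, and set
\[
z_n=z(\theta_n),\qquad \xi_n=U(\theta^*,x_n),\qquad \Sigma^*=\E\,\xi_1\xi_1^{\top}.
\]
The vectors $\xi_n$ are i.i.d., and they are centred by~\eqref{mean}.

\begin{proposition}[consistency]\label{p:as}
Under (d1), (u1) and stability, $\theta_n\to\theta^*$ almost surely.
\end{proposition}

\begin{proposition}[mean-square rate]\label{p:l2}
Under (d1), (d2), (u1) and stability, if $\gamma_n=a/n$ with $2\lambda a>1$, then $\E\,d^2(\theta_n,\theta^*)$ and $\E\,D(\theta_n)$ are $O(n^{-1})$.
\end{proposition}

\begin{proposition}[almost-sure rate]\label{p:rate}
Under the hypotheses of Proposition~\ref{p:l2}, $d^2(\theta_n,\theta^*)$ and $D(\theta_n)$ are almost surely $o(n^{-p})$, for every $p\in(0,1)$.
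\end{proposition}

\begin{proposition}[asymptotic normality]\label{p:clt}
Under the hypotheses of Proposition~\ref{p:l2} and (u2), $n^{1/2}z_n$ converges in distribution to $N(0,\Sigma)$, where $\Sigma$ is the unique solution of
\begin{equation}\label{lyap}
A\Sigma+\Sigma A=-a^2\Sigma^*,\qquad A=\tfrac12I-aH.
\end{equation}
\end{proposition}

\begin{proposition}[asymptotic efficiency]\label{p:eff}
Let $\langle\cdot,\cdot\rangle$ be the information metric and $D$ the Kullback--Leibler divergence. Suppose (d1), (d2), (u1), (u2) and stability hold, and $\gamma_n=a/n$ with $2a>1$.
\begin{itemize}
\item[(i)] $\E\,d^2(\theta_n,\theta^*)=O(n^{-1})$, and $d^2(\theta_n,\theta^*)=o(n^{-p})$ almost surely for $p\in(0,1)$.
\item[(ii)] If $a=1$, then $n^{1/2}z_n$ converges in distribution to $N(0,\Sigma^*)$.
\item[(iii)] If $a=1$ and $u$ is the score, then $\Sigma^*=I$ and the estimates are asymptotically efficient.
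\item[(iv)] $\E\,D(\theta_n)=O(n^{-1})$, and $D(\theta_n)=o(n^{-p})$ almost surely for $p\in(0,1)$.
\end{itemize}
\end{proposition}

The terms used in Proposition~\ref{p:eff} are defined in Appendix~\ref{app:info}.

\begin{remark}
The proof gives more than the limit distribution. In case (iii), formula~\eqref{sum} below, with its error bounds, reads
\[
\E\,\Big|\,z_n-\frac1n\sum_{k=1}^n\xi_k\Big|=o(n^{-1/2}).
\]
So the recursive estimate is efficient because, to leading order, its error is the average of the scores at $\theta^*$.
\end{remark}

\begin{remark}
Two steps of~\cite{zs} which need further justification are avoided. For the mean-square rate, it is assumed there, on the ground of almost-sure convergence, that all the $\theta_n$ lie in a smaller neighbourhood of $\theta^*$. This does not bound the contribution of the other paths to the expectation. For normality, the non-linear part of the gradient is discarded by a criterion which asks for a mean of order $n^{-q}$ with $q>1/2$, whereas (d2) provides only $o(n^{-1/2})$. Below, inequality~\eqref{contract} holds on all of $\Theta^*$, and $o(n^{-1/2})$ is enough.
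\end{remark}

\section{Proofs of main results}\label{sec:proofs}
Let $\X_n$ be the $\sigma$-field of $x_1,\ldots,x_n$. The letter $C$ stands for a deterministic constant, independent of $n$, whose value may change. The following lemma is proved in Appendix~\ref{app:geo}.

\begin{lemma}\label{lem}
If $f$ has a Lipschitz gradient on $\Theta^*$, then, whenever $\theta$ and $\Exp_\theta(v)$ belong to $\Theta^*$,
\[
\big|f(\Exp_\theta(v))-f(\theta)-\langle\nabla f(\theta),v\rangle\big|\leq C\|v\|^2 .
\]
\end{lemma}

For any such $f$, stability, \eqref{mean} and (u1) then give
\begin{equation}\label{drift}
\E[f(\theta_n)\mid\X_{n-1}]\leq f(\theta_{n-1})-\gamma_n\langle\nabla f,\nabla D\rangle(\theta_{n-1})+C\gamma_n^2 .
\end{equation}
Note also that $D>0$ on $\Theta^*\setminus\{\theta^*\}$, by (d1), since a zero of $D$ is a minimum and hence a zero of $\nabla D$. Finally, sums of powers will be evaluated by the Stolz--Ces\`aro rule,
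\begin{equation}\label{cesaro}
s>0\ \text{ and }\ y_k\to y\quad\Longrightarrow\quad n^{-s}\sum_{k=1}^nk^{s-1}y_k\to\frac ys .
\end{equation}

\subsection{Proof of Proposition~\ref{p:as}}
Take $f=D$ in~\eqref{drift}. With the constant of that inequality,
\[
D(\theta_n)+\sum_{k\leq n}\gamma_k\|\nabla D(\theta_{k-1})\|^2+C\sum_{k>n}\gamma_k^2
\]
is a non-negative supermartingale, so it converges almost surely. Consider a path on which it converges. The middle term is non-decreasing and bounded, so it converges, and therefore so does $D(\theta_n)$. Since $\sum\gamma_k=\infty$, the norms $\|\nabla D(\theta_n)\|$ tend to zero along a subsequence. By compactness and (d1), this subsequence of $(\theta_n)$ tends to $\theta^*$. The limit of $D(\theta_n)$ is thus zero. As $\theta^*$ is the only zero of $D$ in the compact set $\Theta^*$, it follows that $\theta_n\to\theta^*$. \done

\subsection{Proof of Proposition~\ref{p:l2}}
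Let $g(\theta)\in\mathbb{R}^m$ be the components of $\nabla D(\theta)$. The matrix of the metric is continuous and equals $I$ at $\theta^*$. Hence (d2) gives, as $\theta\to\theta^*$,
\begin{equation}\label{expand}
D=\tfrac12z^\top Hz+o(|z|^2),\qquad g=Hz+o(|z|),\qquad\|\nabla D\|^2=|Hz|^2+o(|z|^2).
\end{equation}

\step{Choice of $f$} fix $c$ with $1<c<2\lambda a$. Since $|Hz|^2\geq\lambda\,z^\top Hz$, it follows from~\eqref{expand} that $a\|\nabla D\|^2\geq cD$ in an open neighbourhood of $\theta^*$. On the rest of $\Theta^*$, which is compact, $\|\nabla D\|$ is bounded away from zero by (d1). So, for some $\varepsilon>0$,
\[
a\|\nabla D\|^2\geq c\,\min(D,\varepsilon)\qquad\text{on }\Theta^*.
\]
Put $F=\varepsilon(e^{D/\varepsilon}-1)$. Its gradient $e^{D/\varepsilon}\nabla D$ is Lipschitz on $\Theta^*$, both factors being bounded and Lipschitz. Because $\min(t,1)\geq1-e^{-t}$,
\begin{equation}\label{contract}
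a\langle\nabla F,\nabla D\rangle=e^{D/\varepsilon}\,a\|\nabla D\|^2\geq e^{D/\varepsilon}\,c\,\varepsilon(1-e^{-D/\varepsilon})=cF\qquad\text{on }\Theta^*.
\end{equation}
Moreover, $D/|z|^2$ is bounded away from zero, near $\theta^*$ by~\eqref{expand} and elsewhere by compactness. Therefore
\begin{equation}\label{compare}
d^2(\theta,\theta^*)\leq C\,D(\theta)\leq C\,F(\theta)\qquad\text{on }\Theta^*.
\end{equation}

\step{Conclusion} by~\eqref{drift} and~\eqref{contract}, $\E[F(\theta_n)\mid\X_{n-1}]\leq(1-c/n)F(\theta_{n-1})+Cn^{-2}$. For $0<p\leq c$, Bernoulli's inequality gives $1-c/n\leq(1-1/n)^c\leq(1-1/n)^p$. Thus, for all $n\geq1$,
\begin{equation}\label{key}
\E[n^pF(\theta_n)\mid\X_{n-1}]\leq(n-1)^pF(\theta_{n-1})+Cn^{p-2}.
\end{equation}
Choose $p=c$, take expectations, and sum. Since $c>1$,
\[
n^c\,\E F(\theta_n)\leq C\sum_{k=1}^nk^{c-2}=O(n^{c-1}).
\]
So $\E F(\theta_n)=O(n^{-1})$, and~\eqref{compare} completes the proof. \done

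\subsection{Proof of Proposition~\ref{p:rate}}
Choose $p\in(0,1)$ in~\eqref{key}. Then $n^pF(\theta_n)+C\sum_{k>n}k^{p-2}$ is a non-negative supermartingale. Its expectation tends to zero, because $\E F(\theta_n)=O(n^{-1})$. By Fatou's lemma, its almost-sure limit is zero. Now apply~\eqref{compare}. \done

\subsection{Proof of Proposition~\ref{p:clt}}
The statement is invariant under orthogonal changes of the coordinates, so $H$ may be taken diagonal. Write $aH=\mathrm{diag}(b_1,\ldots,b_m)$, where each $b_\alpha>1/2$. Equation~\eqref{lyap} then says
\begin{equation}\label{entries}
\Sigma_{\alpha\beta}=\frac{a^2\,\Sigma^*_{\alpha\beta}}{b_\alpha+b_\beta-1}.
\end{equation}

\step{Linearisation} decompose $U(\theta_{n-1},x_n)=-Hz_{n-1}+\xi_n+e_n-\rho_{n-1}$, where
\[
e_n=U(\theta_{n-1},x_n)-\xi_n+g(\theta_{n-1}),\qquad\rho_n=g(\theta_n)-Hz_n .
\]
These two errors satisfy
\begin{equation}\label{errors}
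\E[e_n\mid\X_{n-1}]=0,\qquad\E|e_n|^2\to0,\qquad\E|\rho_n|=o(n^{-1/2}).
\end{equation}
The first claim is~\eqref{mean}. For the other two, consider
\[
h(\theta)=E_{\theta^*}|U(\theta,x)-U(\theta^*,x)|^2,\qquad
\omega(\theta)=\frac{|g(\theta)-Hz(\theta)|^2}{|z(\theta)|^2},\quad\omega(\theta^*)=0.
\]
Both functions are bounded on $\Theta^*$ and tend to zero as $\theta\to\theta^*$. For $h$, this holds because the integrand tends to zero for each $x$, and is bounded in $L^2$ by (u2), hence uniformly integrable. For $\omega$, it follows from~\eqref{expand} and continuity of $g$. Since $\theta_n\to\theta^*$ almost surely, $\E h(\theta_n)$ and $\E\omega(\theta_n)$ tend to zero. A variance is at most a second moment, so $\E|e_n|^2\leq\E h(\theta_{n-1})$. By the Cauchy--Schwarz inequality and Proposition~\ref{p:l2}, $(\E|\rho_n|)^2\leq\E\omega(\theta_n)\,\E|z_n|^2=o(n^{-1})$. This proves~\eqref{errors}.

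\step{Telescoping} fix $\alpha$ and write $b=b_\alpha$. The coordinate $z^\alpha$ is $C^2$, so Lemma~\ref{lem} applies to it, and $\langle\nabla z^\alpha,u\rangle=U^\alpha$. This gives
\[
z^\alpha_n=\Big(1-\frac bn\Big)z^\alpha_{n-1}+\frac an\big(\xi^\alpha_n+e^\alpha_n-\rho^\alpha_{n-1}\big)+R_n,
\]
where $\E|R_n|\leq Cn^{-2}$ by (u1). Replacing $1-b/n$ by $(1-1/n)^b$ costs another $O(n^{-2})$, as $z_{n-1}$ is bounded. Multiplying by $n^b$,
\[
n^bz^\alpha_n-(n-1)^bz^\alpha_{n-1}=a\,n^{b-1}\big(\xi^\alpha_n+e^\alpha_n+r_n\big),\qquad\E|r_n|=o(n^{-1/2}),
\]
where $r_n$ collects $-\rho^\alpha_{n-1}$ and two terms of mean absolute value $O(n^{-1})$. Summing from $1$ to $n$,
\begin{equation}\label{sum}
n^{1/2}z^\alpha_n=\sum_{k=1}^nw^\alpha_{nk}\big(\xi^\alpha_k+e^\alpha_k+r_k\big),\qquad w^\alpha_{nk}=a\,n^{1/2-b}\,k^{b-1}.
\end{equation}
The $e^\alpha_k$ are orthogonal in $L^2$, by~\eqref{errors}. Since $b>1/2$, rule~\eqref{cesaro} yields
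\begin{align*}
\E\Big(\sum_{k=1}^nw^\alpha_{nk}e^\alpha_k\Big)^2&=a^2n^{1-2b}\sum_{k=1}^nk^{2b-2}\,\E(e^\alpha_k)^2\to0,\\
\E\Big|\sum_{k=1}^nw^\alpha_{nk}r_k\Big|&\leq a\,n^{1/2-b}\sum_{k=1}^nk^{b-3/2}\,\big(k^{1/2}\,\E|r_k|\big)\to0 .
\end{align*}
Hence $\E|n^{1/2}z_n-S_n|\to0$, where $S_n$ has components $S^\alpha_n=\sum_{k\leq n}w^\alpha_{nk}\xi^\alpha_k$.

\step{Conclusion} it remains to find the limit of $S_n$, which is a sum of independent vectors. By their monotonicity in $k$, and by~\eqref{cesaro}, the weights satisfy
\[
\max_{k\leq n}w^\alpha_{nk}=a\max\big(n^{1/2-b_\alpha},n^{-1/2}\big)\to0,\qquad
\sum_{k=1}^nw^\alpha_{nk}w^\beta_{nk}\to\frac{a^2}{b_\alpha+b_\beta-1}.
\]
For $t\in\mathbb{R}^m$, let $t_{nk}$ have components $w^\alpha_{nk}t^\alpha$. Then $\max_k|t_{nk}|\to0$, $\sum_k|t_{nk}|^2$ is bounded, and $\sum_kt_{nk}^\top\Sigma^*t_{nk}\to t^\top\Sigma t$ by~\eqref{entries}. The characteristic function $\varphi$ of $\xi_1$ satisfies $\log\varphi(v)=-\frac12v^\top\Sigma^*v+o(|v|^2)$ as $v\to0$. Therefore
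\[
\E\,e^{it^\top S_n}=\prod_{k=1}^n\varphi(t_{nk})\to\exp\big(-\tfrac12t^\top\Sigma t\big).
\]
So $S_n$, and with it $n^{1/2}z_n$, converges in distribution to $N(0,\Sigma)$. \done

\subsection{Proof of Proposition~\ref{p:eff}}
Normal coordinates are orthonormal at $\theta^*$, so~\eqref{fisher} gives $H=I$ and $\lambda=1$. Items (i) and (iv) are now Propositions~\ref{p:l2} and~\ref{p:rate}. If $a=1$, every $b_\alpha$ equals $1$, and~\eqref{entries} gives $\Sigma=\Sigma^*$. This is (ii).

If $u$ is the score, then $U^\alpha(\theta^*,x)=\partial\ell/\partial z^\alpha$ at $\theta^*$, so $\Sigma^*=I$ by~\eqref{fisher}. Let $\tau$ be any coordinates centred at $\theta^*$, and let $J=\partial\tau/\partial z$ at this point. Since $\tau=Jz+o(|z|)$, item (ii) shows that $n^{1/2}\tau(\theta_n)$ converges in distribution to $N(0,JJ^\top)$. The matrix of the metric at $\theta^*$, in the coordinates $\tau$, is $I^\tau=(J^{-1})^\top J^{-1}$. Its inverse is $JJ^\top$, which proves (iii). \done

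\appendix
\section{Proof of the geometric lemma}\label{app:geo}
Convexity of $\Theta^*$ implies that any two of its points are joined by a minimising geodesic contained in $\Theta^*$. The Lipschitz condition says that the values of $\nabla f$ at the ends of such a geodesic, compared by parallel transport, differ by at most $L$ times its length. Let $\delta>0$ be a lower bound for the injectivity radius on the compact set $\Theta^*$.

If $\|v\|<\delta$, then $\sigma(t)=\Exp_\theta(tv)$, $0\leq t\leq1$, is the only minimising geodesic between its ends, so it lies in $\Theta^*$. Its velocity is parallel, whence
\[
|(f\circ\sigma)'(t)-(f\circ\sigma)'(0)|\leq Lt\|v\|^2 .
\]
Integration over $[0,1]$ gives the required bound, with constant $L/2$.

If $\|v\|\geq\delta$, the quantity to be bounded is at most
\[
2\sup_{\Theta^*}|f|+\|v\|\sup_{\Theta^*}\|\nabla f\|
\leq\Big(2\delta^{-2}\sup_{\Theta^*}|f|+\delta^{-1}\sup_{\Theta^*}\|\nabla f\|\Big)\|v\|^2 .
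\]
This proves Lemma~\ref{lem}. \done

\section{Background on the information metric}\label{app:info}
Let $D$ and $\ell$ be as in~\eqref{kl}, and let $\tau$ be local coordinates centred at $\theta^*$. The information metric of a regular model has, at $\theta^*$, the matrix~\cite{amari}
\begin{equation}\label{fisher}
I^\tau_{\alpha\beta}=\Big\langle\frac{\partial}{\partial\tau^\alpha},\frac{\partial}{\partial\tau^\beta}\Big\rangle
=\frac{\partial^2D}{\partial\tau^\alpha\partial\tau^\beta}
=E_{\theta^*}\Big[\frac{\partial\ell}{\partial\tau^\alpha}\frac{\partial\ell}{\partial\tau^\beta}\Big].
\end{equation}
The last two expressions are the two usual definitions of this metric. Their agreement is Fisher's identity which, here as in~\cite{zs}, is understood to hold whenever a model is equipped with its information metric. The estimates $\theta_n$ are \emph{asymptotically efficient} if, for every such $\tau$, the vector $n^{1/2}\tau(\theta_n)$ converges in distribution to $N\big(0,(I^\tau)^{-1}\big)$.

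\end{document}
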